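\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}
\def\pf{\medskip\centerline{\bf Proof:}\medskip\noindent}
\def\done{\hfill$\square$\medskip}

\begin{document}

\title{The master-Lagrangian, its modular group\\ and the Ceresa cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generic Lagrangian $\int f(u_x,u_y,u_t)\,dx\,dy\,dt$ which is integrable by hydrodynamic reductions. On computer evidence, Ferapontov and Odesskii proposed a theta series on the complex $3$-ball for its density. We prove that this series solves the integrability conditions and generates the open orbit. Its symmetry group is exactly the unitary group of the unimodular Eisenstein lattice of signature $(3,1)$, and modularity alone determines it. We also prove the conjecture of Ferapontov and Odesskii on generators of their modular group. Finally, we show that the gradient of the series is, up to sign, the Abel--Jacobi invariant of the Ceresa cycle of a genus four curve $Y^3=p(t)$.
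\end{abstract}

\section{Introduction}

This paper is concerned with Euler--Lagrange equations
$$
(f_{u_x})_x+(f_{u_y})_y+(f_{u_t})_t=0,\qquad f=f(u_x,u_y,u_t).
$$
The dispersionless KP and Boyer--Finley equations are integrable members of this class with elementary densities. The generic integrable density is not elementary, and our aim is to describe it globally.

From now on the arguments of $f$ are called $x,y,z$. Let $H$ be the determinant of the Hessian matrix of $f$, and let $M$ be that matrix bordered by the gradient, with zero in the corner. We write $d^kf$ for symmetric differentials.

\medskip
{\bf Theorem 1} \cite{FKT}. {\it A density with $H\neq0$ is integrable by hydrodynamic reductions if and only if the quartic form
$$
Q[f]=H\,d^4f-d^3f\,dH-3\det(dM)
$$
vanishes.}
\medskip

This system has a $20$-dimensional solution space. Ferapontov and Odesskii \cite{FO} found a $20$-dimensional equivalence group, generated by rescalings of $f$, additions of affine functions, and the following projective maps. For $A\in GL(4,\C)$ and $p\in\C^3$ write $A(p,1)=l_A(p)\,(Ap,1)$, and put $\tilde f(Ap)=f(p)/l_A(p)$. Then
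\begin{equation}\label{cov}
A^*d^2\tilde f=\frac{d^2f}{l_A},\qquad
A^*\tilde H=\frac{l_A^5\,H}{(\det A)^2},\qquad
A^*Q[\tilde f]=\frac{l_A^4\,Q[f]}{(\det A)^2}.
\end{equation}
The first two formulae are elementary. The third is in \cite[Sect.~2]{FO} for $\det A=1$, and follows in general by rescaling. A numerical rank computation in \cite{FO} shows that the group has an open orbit.

Put
$$
\eps=e^{\pi i/3},\quad \omega=\eps^2,\quad \rho=i\sqrt3,\quad \kappa=2\pi/\sqrt3,\quad \cO=\Z[\eps],\quad q=e^{\kappa z},
$$
and let $\sigma$ be the Weierstrass function of the lattice $\cO$. The `master-density' proposed in \cite{FO} is
\begin{equation}\label{f}
f(x,y,z)=xy+\sum_{\lambda\in\cO\setminus0}\frac{\sigma(\lambda x)\,\sigma(\lambda y)}{\lambda^2}\,q^{|\lambda|^2},
\end{equation}
on the ball $\B=\{|x|^2+|y|^2+2\,{\rm Re}\,z<0\}$. (The function $\tilde\theta$ of \cite{FO} is $\sigma$, and their third variable is $-\rho z$.) They stated that they had not proved $Q[f]=0$. They also conjectured that the modular transformations of $f$ which they found generate a certain congruence group $\Gamma$.

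In Sect.~2 we show that $f$ is modular for the full Picard group $U$, which is larger than $\Gamma$, and we prove the conjecture on generators.

In Sect.~3 we prove that $Q[f]=0$, and that $f$ is essentially the only function with its modular behaviour. We identify its Hessian, and deduce that $\B$ is its natural domain, that it has no symmetries beyond $U$, and that its orbit is open.

In Sect.~4 we prove our main result: for the marked curve $C:Y^3=p(t)$ of genus four with period point $(x,y,z)$, the Abel--Jacobi invariant of the Ceresa cycle $C-C^-$ is
$$
\pm\,(f_x,\ f_y,\ f_z,\ f-xf_x-yf_y-zf_z)\ \in\ (\C/\cO)^4 .
$$

The closest earlier work is the project of Cl\'ery, Ferapontov, Odesskii and Zagier \cite{CFOZ}. They have announced in lectures descriptions of the generic density by periods of such curves, by the theta series, and by a power series. We know of no published proof, but claim no priority for the statement $Q[f]=0$. To our knowledge Theorems 3 and 5--7 are new. For Picard curves of genus three, Laga and Shnidman \cite{LS} determined the Abel--Jacobi image of the Ceresa cycle up to a multiple, as a point of an elliptic curve. Hain \cite{H2} proved that the Ceresa normal function has maximal rank at the generic curve of genus at least three. No computer calculation is used below.

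\section{Modular group of the master-Lagrangian}

\subsection{The full Picard group}

Let $L=\cO^4\subset V=\C^4$, with standard basis $e_1,\dots,e_4$ and Hermitian form
$$
h(v)=|x|^2+|y|^2+z\bar w+\bar zw,\qquad v=(x,y,z,w).
$$
We take $h(v,v')$ linear in $v$. The lattice $L$ is isometric to the standard lattice $\cO^{3,1}$. Let $U$ be its isometry group and $L^*={\rm Hom}_{\cO}(L,\cO)$. The ball $\B$ is the projectivisation of the cone $\cC=\{h<0\}$, and we put
$$
F(v)=w\,f(x/w,\,y/w,\,z/w).
$$

The group $U$ contains the involution $S:(x,y,z,w)\mapsto(x,y,w,z)$. It also contains the group $\cN$ of Heisenberg translations
$$
T(\mu,\mu',c):\ v\mapsto(x+\mu w,\ y+\mu'w,\ z-\bar\mu x-\bar\mu'y+cw,\ w),
$$
where $\mu,\mu',c\in\cO$ and $c+\bar c=-|\mu|^2-|\mu'|^2$. The centre of $\cN$ is generated by $T_0=T(0,0,\rho)$. The stabiliser $P$ of the line $\C e_3$ consists of the products $TD$, where $T\in\cN$, and $D$ acts on $(x,y)$ by a monomial matrix of units and on $(z,w)$ by a scalar unit.

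Part (a) of the next lemma is known \cite{Al,XWJ}. We include its short proof.

\medskip
{\bf Lemma 1.} {\it
{\rm(a)} The group $U$ is generated by $P$ and $S$, and is transitive on the null lines defined over $\Q(\eps)$.

{\rm(b)} If $c$ is a unit, then $S\,T(\mu,\mu',c)\,S\in PSP$.

{\rm(c)} Every character of $U$ is trivial on $\cN$, is determined by its restriction to $P$, and has order dividing $6$.}

\pf
(a) Let $v\in L$ be null with $w\ne0$. A translation achieves $|x/w|^2\le1/3$, $|y/w|^2\le1/3$ and $|{\rm Im}(z/w)|\le\sqrt3/2$. Since $h(v)=0$, we have $|{\rm Re}(z/w)|\le1/3$. Thus $|z/w|^2\le31/36$, and $S$ decreases $|w|$. Repeating, we reach $w=0$, that is, $v\in\C e_3$. Both claims follow.

(b) The element sends $e_3$ to the null vector $(\mu,\mu',1,c)$. As $c$ is a unit, this vector lies in $Pe_4=PSe_3$.

(c) The commutator of ${\rm diag}(\eps,1,1,1)$ and $T(\mu,0,c)$ is a translation with parameters $((\eps-1)\mu,0)$, and $\eps-1$ is a unit. The same holds for $\mu'$. The commutator of $T(1,0,\omega)$ and $T(\eps,0,\omega)$ is $T_0^{\pm1}$. So characters are trivial on $\cN$. Applying (b) to $T(1,1,-1)$ expresses the value at $S$ through values on $P$. Finally, characters of $P/\cN$ have order dividing $6$.
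\done

{\bf Theorem 2.} {\it The series \eqref{f} converges on $\B$. There is a character $\chi$ of $U$, with $\chi(A)=\pm\det A$, such that
\begin{equation}\label{mod}
F(Av)=\chi(A)F(v)+\ell_A(v),\qquad \ell_A\in L^*,\quad A\in U .
\end{equation}}

\pf
For $\mu\in\cO$ we have
\begin{equation}\label{sig}
\sigma(x+\mu)=(-1)^{|\mu|^2}e^{\kappa\bar\mu(x+\mu/2)}\sigma(x),\qquad \sigma(\eps x)=\eps\,\sigma(x).
\end{equation}
Hence $|\sigma(x)|e^{-\kappa|x|^2/2}$ is bounded, which gives locally uniform convergence.

Write the parameter $c$ of a translation as $(-n+k\rho)/2$, where $n=|\mu|^2+|\mu'|^2$ and $k\equiv n\bmod2$. By \eqref{sig} the translation multiplies the term of index $\lambda\neq0$ by $(-1)^{(n+k)|\lambda|^2}=1$. Therefore
$$
F\circ T(\mu,\mu',c)=F+\mu'x+\mu y+\mu\mu'w .
$$
Moreover, $F$ is symmetric in $x,y$, is homogeneous of degree one, and is multiplied by $\eps$ under $x\mapsto\eps x$.

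Writing $\sigma(x)=\sum a_mx^{6m+1}$, $a_0=1$, we obtain
\begin{equation}\label{tay}
f=\sum_{m,n\ge0}a_ma_n\,x^{6m+1}y^{6n+1}g_{m+n}(z),\qquad g_n(z)=\sum_{\lambda\in\cO}\lambda^{6n}q^{|\lambda|^2}.
\end{equation}
Poisson summation gives $g_n(1/z)=-z^{6n+1}g_n(z)$, so $F\circ S=-F$. By Lemma 1(a), formula \eqref{mod} holds on all of $U$. The factor $\chi$ is multiplicative because $F$ is not linear, and $\chi=\pm\det$ holds on the generators.
\done

\subsection{Generators of the congruence group}

In our coordinates the group $\Gamma$ of \cite[Sect.~3.3]{FO} consists of the $A\in U$ with $\det A=1$ and
\begin{equation}\label{shape}
A\equiv\begin{pmatrix}1&0&0&*\\0&1&0&*\\ *&*&1&*\\0&0&0&1\end{pmatrix}\bmod\rho .
\end{equation}
The transformations listed in \cite{FO} are four translations, which generate $\cN$, and the group $\Gamma_1\cong\Gamma_1(3)$. The latter fixes $x,y$ and acts on $(z,w)$ by the matrices
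$$
\begin{pmatrix}a&\rho b\\ \rho c&d\end{pmatrix},\qquad a,b,c,d\in\Z,\quad ad+3bc=1,\quad a\equiv d\equiv1\bmod3 .
$$

A {\it root} is a vector $r\in L$ with $h(r)=1$. Its {\it mirror} is $r^\perp\cap\B$. It defines a reflection of order three,
$$
R_r(v)=v+(\omega-1)h(v,r)\,r,\qquad R_r\equiv1\bmod\rho .
$$
We abbreviate $R_{e_1},R_{e_2}$ to $R_1,R_2$.

\medskip
{\bf Theorem 3.} {\it The group $\Gamma$ is generated by $\cN$ and $\Gamma_1$, as conjectured in \cite{FO}.}

\pf
Let $\Delta=\langle\cN,\Gamma_1\rangle\subset\Gamma$ and $\Delta'=\langle\Delta,R_1,R_2,\omega\rangle$, where $\omega$ is the scalar matrix. The subgroup $\Delta$ is normal in $\Delta'$, with abelian quotient.

We need two identities, both checked by substitution. For $r_m=(1,0,-\bar m,0)=T(m,0,c)\,e_1$ and $r_*=(0,0,\eps,1)$,
\begin{equation}\label{two}
R_{r_0}R_{r_1}R_{r_\eps}=T_0,\qquad
\omega R_{r_*}=R_1R_2E .
\end{equation}
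Here $E\in\Gamma_1$ acts on $(z,w)$ by $\left(\begin{smallmatrix}1&-\rho\\-\rho&-2\end{smallmatrix}\right)$.

Up to a unit, a root with $w=0$ is $\cN$-equivalent to $e_1$ or $e_2$, and a root with $|w|=1$ is $\cN$-equivalent to $r_*$. Hence $\Delta'$ contains $R_r$ for all roots with $|w|\le1$.

\smallskip
(1) {\it The group $G$ generated by the $R_r$ with $|z|\le1$ and $|w|\le1$ is normal in $U$.}

It is normalised by $S$. It contains $T_0$ by \eqref{two}. For $m=1,\eps$ it contains $R_{r_m}R_1^{-1}$, a translation with parameters $((1-\omega)m,0)$, and similarly for $y$. So $G$ contains the group $\cN(\rho)$ of translations with $\mu,\mu'\in\rho\cO$.

Take any root with $|w|\le1$. If $w=0$, then $\cN(\rho)$ moves it to a root with $z\in\{0,\pm1\}$. If $w=1$, then $\cN(\rho)$ moves it to a root with $x,y\in\{0,\pm1\}$ and $z\in\{\eps,0,\omega\}$. Thus $G$ is generated by all the $R_r$ with $|w|\le1$, and so is normalised by $P$ as well.

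\smallskip
(2) {\it $\Gamma\subset\Delta'$.}

Modulo $\cN(\rho)$, a translation is either trivial or has $\mu,\mu'\in\{0,\pm1\}$ and $c\in\{\omega,-1\}$. The matrices $D\in P$ commute with $S$. So Lemma 1(b) shows that $GP\cup GPSP$ is stable under left multiplication by $S$. It is also stable under $P$, hence equals $U$.

An element of $GPSP$ sends $e_3$ to a vector with $w\not\equiv0\bmod\rho$. Therefore $\Gamma\subset GP$. Now $G\subset\Delta'$ is trivial modulo $\rho$, and the elements of $P$ satisfying \eqref{shape} form the group $\langle\cN,R_1,R_2,\omega\rangle\subset\Delta'$.

\smallskip
(3) {\it $\Delta'=\langle\omega\rangle\Delta$.}

In the quotient $\Delta'/\langle\omega\rangle\Delta$, the second identity \eqref{two} gives $R_r=R_1R_2$ for every root with $|w|=1$. Conjugate the first identity by $S$. We have $ST_0S\in\Gamma_1$ and $Sr_0=e_1$, while $Sr_1$ and $Sr_\eps$ have $|w|=1$. In the quotient we get $1=R_1(R_1R_2)^2=R_2^2$. So $R_2$ is trivial there, and by symmetry so is $R_1$.

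\smallskip
The scalar matrix $\omega$ has determinant $\omega$, so (2) and (3) give $\Gamma=\Delta$.
\done

\section{Integrability conditions via modular forms}

\subsection{A vanishing criterion}

We compare orders of vanishing at the cusp and along the curve $x=y=0$. The idea is similar to Aoki's estimates for Siegel modular forms \cite{Ao}.

\medskip
{\bf Lemma 2.} {\it Let $c(z)\not\equiv0$ be holomorphic for ${\rm Re}\,z<0$. If $c(z+\rho)=c(z)$, $|c(1/z)|=|z|^d|c(z)|$ and $c=O(q^N)$, then $6N\le d$.}

\pf
The eta product $u=q^{1/6}\prod_{n\geq1}(1-q^n)(1-q^{3n})$ has no zeros, and $|u(1/z)|=|z||u(z)|$. So $|c/u^d|$ is invariant under $z\mapsto z+\rho$ and $z\mapsto1/z$. These maps generate a Hecke group with fundamental domain $|z|\ge1$, $|{\rm Im}\,z|\le\sqrt3/2$. If $6N>d$, then $c/u^d\to0$ at the only cusp, and the maximum principle gives $c=0$.
\done

A holomorphic symmetric tensor $\Theta$ of rank $m$ on $\B$ is {\it automorphic of weight $n$} if $A^*\Theta=\psi(A)\,l_A^n\,\Theta$ for all $A\in U$, where $\psi$ is a character. We expand $\Theta$ in powers of $x,y$, and give the term $c(z)\,x^ay^b\,dx^idy^jdz^k$ the {\it bidegree} $(a+i,\,b+j)$.

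\medskip
{\bf Lemma 3.} {\it Let $\Theta\ne0$ be automorphic of rank $m$ and weight $n$. Then $\Theta=\Theta_Nq^N+\Theta_{N+1}q^{N+1}+\cdots$, with $\Theta_N\neq0$ and
$$
0\le4N\le n+2m .
$$
Moreover, $\Theta$ has a non-zero component of bidegree $(\alpha,\beta)$ with $\alpha,\beta\le N+m$.}

\pf
By Lemma 1(c), $\Theta$ is $\cN$-invariant. Invariance under $T_0$ gives a Laurent expansion in $q$, with coefficients entire in $x,y$. Take any $\Theta_N\neq0$. Let $k$ be the highest power of $dz$ in it, and let $\varphi(x,y)\ne0$ be the coefficient of some $dx^idy^jdz^k$.

A translation changes $dz$ by a combination of $dx$ and $dy$. So $\varphi$ has the same multipliers as $\sigma(x)^N\sigma(y)^N$. In each variable it is therefore a theta function with $N$ zeros per period cell. In particular $N\ge0$, and we may take $N$ minimal.

The order $a$ of $\varphi$ along $x=0$ is at most $N$. The coefficient of $x^a$ is again a theta function of $y$, of order $b\le N$ at $y=0$. Hence the component of bidegree $(\alpha,\beta)=(a+i,b+j)$ is non-zero.

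The map $S:(x,y,z)\mapsto(x/z,y/z,1/z)$ preserves bidegree and can only raise the power of $dz$. Let $k'\le k$ be the lowest power of $dz$ in our component, and $c(z)\neq0$ a corresponding coefficient. Then $c$ satisfies the hypotheses of Lemma 2 with
\begin{equation}\label{wt}
d=n+\alpha+\beta+2k' .
\end{equation}
Since $i+j+k=m$, we get $6N\le n+2N+m+k\le n+2N+2m$.
\done

\subsection{Integrability and uniqueness}

{\bf Theorem 4.} {\it The series \eqref{f} is a non-degenerate integrable Lagrangian density.}

\pf
Put $g=g_0=1+6q+\cdots$. The lowest term of $H$ in $x,y$ is $-xy\,g\,(gg''-2g'^2)$, so $H\not\equiv0$.

By \eqref{cov} and \eqref{mod}, the tensor $Q=Q[f]$ is automorphic of rank $4$ and weight $4$. Suppose $Q\ne0$. Lemma 3 gives $N\le3$ and a non-zero component with $\alpha,\beta\le7$.

The expression $Q[f]$ is quartic in $f$. By \eqref{cov} for diagonal matrices, it lowers the total bidegree of its four arguments by $(2,2)$. It follows from \eqref{tay} that all bidegrees in $Q$ are congruent to $(2,2)$ modulo $6$. So the component just found has bidegree $(2,2)$, and equals
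$$
Q[xy\,g]=-x^2y^2\,\mathcal E(g)\,dz^4,
$$
where, as in \cite[Sect.~3.1]{FO},
$$
\mathcal E(g)=g''''(g^2g''-2gg'^2)-9g'^2g''^2+2gg'g''g'''+8g'^3g'''-g^2g'''^2 .
$$
But $\mathcal E(g)=0$ by \cite[Theorem 4]{FO}. (Alternatively, $\mathcal E(g)=O(q^3)$, and Lemma 2 applies with $d=16$ by \eqref{wt}.) This contradiction shows that $Q=0$.
\done

{\bf Theorem 5.} {\it Let $\Phi$ be holomorphic on $\cC$ and homogeneous of degree one. Suppose that for each $A\in U$ there is a constant $\psi(A)\neq0$ such that $\Phi\circ A-\psi(A)\Phi$ is linear. Then $\Phi=cF+\ell$, with $c\in\C$ and $\ell$ linear.}

\pf
Assume that $\Phi$ is not linear. Then $\psi$ is a character, and $\Theta=d^2(\Phi|_{w=1})$ is automorphic of rank $2$ and weight $-1$. By Lemma 3, $\Theta_0\ne0$.

The coefficients of the highest power $dz^k$ in $\Theta_0$ are periodic and entire, hence constant. If $k\ge1$, invariance under $\cN$ forces some coefficient $\varphi$ of $dz^{k-1}$ to satisfy $\varphi(x+\mu,y)-\varphi(x,y)=a\bar\mu$ for all $\mu\in\cO$, with $a\ne0$. Then $\varphi_x$ is periodic in $x$, so $\varphi$ is affine in $x$, which is impossible.

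Thus $\Theta_0$ is a constant quadratic form in $dx,dy$. It is an eigenvector for $x\mapsto\eps x$ and for $x\leftrightarrow y$, so $\Theta_0=2c\,dx\,dy$. Consequently $\psi=\chi$ on $P$, and on $U$ by Lemma 1(c). Now $\Theta-c\,d^2f$ is automorphic with zero constant term, so it vanishes by Lemma 3.
\done

\subsection{The Hessian and the open orbit}

We use the following result of Allcock and Freitag \cite{AF}. On the ball of the lattice $\cO^{4,1}$ there is a Borcherds product $\Psi_4$ of weight $4$, automorphic with a character for the full isometry group. Its divisor is the sum of the mirrors of the vectors of norm one, each with multiplicity one.

Write $\cO^{4,1}=\cO\oplus L$, with first coordinate $x_0$. Two distinct mirrors which meet in the ball are orthogonal, by the Cauchy--Schwarz inequality. Hence $\Psi_5=(\Psi_4/x_0)|_{x_0=0}$ is automorphic of weight $5$ for $U$, and its divisor is the sum of the mirrors of $L$.

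\medskip
{\bf Theorem 6.} {\it
{\rm(a)} The Hessian $H$ of \eqref{f} is a non-zero multiple of $\Psi_5$. Thus $f$ is degenerate exactly on the mirrors.

{\rm(b)} The function $f$ does not extend holomorphically across any point of $\partial\B$.

{\rm(c)} Let $A\in GL(4,\C)$. If $F\circ A=aF+\ell$ on a non-empty open subset of $\cC\cap A^{-1}\cC$, with $a\neq0$ and $\ell$ linear, then $A\in\C^*U$.

{\rm(d)} The orbit of $f$ in the $20$-dimensional solution space is open.}

\pf
(a) Extend $H$ to $\cC$ as a homogeneous function of degree $-5$. By \eqref{cov} and \eqref{mod}, $H\circ A=\chi(A)^3(\det A)^{-2}H$ for $A\in U$. For $A=R_r$ the factor is $\omega$, so $H$ vanishes on every mirror. Thus $(H/\Psi_5)^6$ is a $U$-invariant holomorphic function on $\B$. It is constant by Koecher's principle.

(b) The point $[e_3]$ lies in the closure of the mirror $x=0$. By Lemma 1(a), every point of $\partial\B$ defined over $\Q(\eps)$ lies in the closure of a mirror. These points are dense in $\partial\B$. An extension of $H$ would therefore vanish on a real hypersurface, hence identically.

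(c) Let $W$ be a component of $\cC\cap A^{-1}\cC$ on which the identity holds. If $W$ had a boundary point $v\in\cC$, the identity would extend $F$ across $Av\in\partial\cC$, contrary to (b). So $W=\cC$, and symmetrically $W=A^{-1}\cC$. After rescaling, $A$ therefore preserves $h$.

By \eqref{cov} and (a), $A$ permutes the mirrors. So for each root $r$ we have $Ar=u_rr'$, with $r'$ a root and $|u_r|=1$. If two roots have inner product $1$, the inner product of their images $r'$ is an element of $\cO$ of modulus one. Their factors $u_r$ then differ by a unit. The roots
$$
e_1+e_3,\qquad e_1,\qquad (1,1,\omega,1),\qquad e_2
$$
form a basis of $L$ in which consecutive members have inner product $1$. Hence $u_{e_1}^{-1}A$ maps $L$ isometrically into $L$, and belongs to $U$.

(d) By (c), the stabiliser of a germ of $f$ in the equivalence group is countable. So no non-zero infinitesimal generator fixes the germ. At a point off the mirrors, the $20$ generators therefore give $20$ independent tangent vectors to the solution space.
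\done

\section{The master-Lagrangian in terms of algebraic cycles}

\subsection{Cyclic trigonal curves of genus four}

Let $C$ be the curve $Y^3=p(t)$, where $p$ has degree five or six and simple roots. It is a cyclic cover of $\mathbb P^1$ with six branch points and deck transformation $s(t,Y)=(t,\omega Y)$. Letting $\omega$ act by $s$ makes $H_1(C,\Z)$ an $\cO$-module. The intersection form is $\pm2/\sqrt3$ times the imaginary part of a Hermitian form isometric to $h$. A {\it marking} is an isometry $H_1(C,\Z)\cong L$.

A marking identifies the Jacobian $J$, as a real torus, with $V/L$. It identifies the complex dual $V^*$ with the $\omega$-eigenspace of $H^1(C,\C)$. This eigenspace is spanned by $\overline{dt/Y}$ and the three holomorphic forms $t^kdt/Y^2$, $k=0,1,2$. The common kernel of these three forms is the {\it period point} $[v]$ of $C$.

Let $\B^\circ$ be the complement of the mirrors, and $U(\rho)$ the principal congruence subgroup of level $\rho$. We use the classical uniformisation \cite{DM,Th,Ma}:
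\begin{itemize}
\item The period map identifies the moduli space of ordered six-tuples of distinct points with $\B^\circ/U(\rho)$, and that of unordered six-tuples with $\B^\circ/U$.
\item The map from $\B^\circ$ to the first of these spaces is an unramified covering. A small loop around a mirror covers three times a loop around the collision of two points, and the monodromy of the latter loop has order three.
\end{itemize}

Embed $C$ in $J$ by an Abel--Jacobi map, and put $C^-=(-1)_*C$. The Ceresa cycle $C-C^-$ \cite{Ce} bounds a $3$-chain $\Sigma$. For $e\in V$ define
$$
\Omega_e=\iota_e(dx\wedge dy\wedge dz\wedge dw),\qquad \nu(e)=\int_\Sigma\Omega_e .
$$
Changing $\Sigma$ changes $\nu$ by an element of $L^*$. Translating $C$ by $b\in V$ changes $\nu(e)$ by $\pm2\int_C\iota_b\Omega_e$. This is zero, because $s$ multiplies $\iota_b\Omega_e$ by $\omega^2$. So $\nu\in V^*/L^*$ depends only on the marked curve. It changes sign when the marking does.

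\medskip
{\bf Theorem 7.} {\it For every marked curve $C$ with period point $[v]$, we have $\nu=\pm\,dF(v)$ in $V^*/L^*$. That is, with a sign independent of $e$,
$$
\int_\Sigma\Omega_e\equiv\pm\,\partial_eF(v)\bmod\cO\qquad\text{for all } e\in L .
$$}

\subsection{Proof of Theorem 7}

\noindent(1) {\it The invariant $\nu$ is a gradient.}

Pull back the family $Y^3=t(t-1)(t-t_1)(t-t_2)(t-t_3)$ to $\B^\circ$. Its monodromy around the mirrors is trivial, so it has a global marking whose period map is the identity. Every marked curve occurs in it, up to the sign of the marking.

The forms $\Omega_e$ have Hodge types $(3,0)$ and $(2,1)$ on $J$. Thus $\nu$ is a component of the normal function of an algebraic cycle. By Griffiths' theorems \cite[Ch.~7]{V}, it is holomorphic and horizontal.

A normal function of weight $-1$ on a Zariski open subset of a smooth variety extends wherever its variation of Hodge structure does \cite[Sect.~7]{H1}. Our variation depends only on $[v]$, and extends to $\B$. We apply this result on the quotient of $\B$ by a neat subgroup of finite index in $U(\rho)$. It shows that $\nu$ extends to $\B$, where it has a holomorphic lift $\tilde\nu:\B\to V^*$.

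The form $\Omega_v$ is the product of the three holomorphic forms, up to a factor, so it has type $(3,0)$. Horizontality then says that $(d\tilde\nu)(v)=0$. Hence the function
$$
\Phi(v)=\tilde\nu([v])(v)
$$
is homogeneous of degree one and satisfies $d\Phi=\tilde\nu$.

\medskip
\noindent(2) {\it The function $\Phi$ is a multiple of $F$, up to a linear form.}

Let $A\in U$. The curves over $[v]$ and $A[v]$ are isomorphic. For generic $[v]$ the isomorphism acts on $L$ by $A'=uA$, for a unit $u$. Since $A'^*\Omega_{A'e}=\det A'\cdot\Omega_e$, analytic continuation gives
\begin{equation}\label{Phi}
\Phi\circ A=\psi(A)\Phi+\ell'_A,\qquad \psi(A)\in\cO^\times,\quad\ell'_A\in L^* .
\end{equation}
By Theorem 5, $\Phi=cF+\ell_0$ for some $c\in\C$ and $\ell_0\in V^*$.

\medskip
\noindent(3) {\it One period of $\tilde\nu$ is a unit.}

We compute it by flipping a triangulation, as in the combinatorial description of the Johnson homomorphism \cite{MP}. Fix a marked curve with $\deg p=5$, and let $o$ be its point over $\infty$.

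Consider piecewise smooth maps $\phi:(C,o)\to(V/L,0)$ which induce the marking. Any two differ by a map to $V$, so they form an affine space. For a constant $3$-form $\Omega$, the integral over a homotopy from $\phi$ to $\phi'$,
$$
I(\phi,\phi')=2\int_{[0,1]\times C}\Omega ,
$$
is therefore well defined and additive. It is the change in $\int_\Sigma\Omega$ along the homotopy. A diffeomorphism $\gamma$ of $(C,o)$ commuting with $s$ acts on these maps by $\gamma\phi=\gamma_*\circ\phi\circ\gamma^{-1}$.

Draw five loops based at $\infty$ and otherwise disjoint, each around one root of $p$. They cut the sphere into five monogons and a pentagon. Their lifts cut $C$ into five triangles and three pentagons, with $o$ as the only vertex. Let $b_1,\dots,b_5\in L$ be the consecutive sides of one pentagon. Then $\sum b_j=0$, and the $j$-th triangle has sides $b_j,\omega b_j,\omega^2b_j$. So $b_1,\dots,b_4$ is a basis of $L$. Put $e=b_4$ and $\Omega=\Omega_e$.

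For $i=1,2$, let $\tau_i$ be the lift of the half-twist exchanging the $i$-th and $(i+1)$-st roots, chosen to be the identity near $o$. Both lifts fix $e$. They are conjugate, and act on $L$ as reflections of order six, the monodromy of the cusp $Y^3=t^2$. Their common determinant $\delta$ is a primitive sixth root of unity, and
$$
I(\tau_i\phi,\tau_i\phi')=\delta\,I(\phi,\phi').
$$

Triangulate the pentagons $s$-equivariantly in two ways. Both use the diagonal cutting off $b_1,b_2,b_3$. The $i$-th uses in addition the diagonal cutting off $b_i,b_{i+1}$. Let $\phi_i$ be the map which is affine on each triangle of the $i$-th triangulation of $C$. Passing from $\phi_1$ to $\phi_2$ sweeps out three tetrahedra, permuted by $s$. Each has $\Omega$-volume $\pm\Omega(b_1,b_2,b_3)/6$, with the same sign. Hence
$$
a:=I(\phi_1,\phi_2)=\pm\,\Omega(b_1,b_2,b_3)\in\cO^\times .
$$

The map $\tau_i$ is supported in the region cut off by the three lifts of the diagonal $b_i+b_{i+1}$. Outside this region $\phi_i$ and $\tau_i\phi_i$ agree. Inside it, both maps and the linear homotopy between them stay in the subtorus spanned by $\C b_i+\C b_{i+1}$, on which $\Omega$ vanishes. So $I(\phi_i,\tau_i\phi_i)=0$.

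For $\gamma=\tau_2^{-1}\tau_1$ we obtain
$$
\delta\,I(\phi_1,\gamma\phi_1)=I(\tau_2\phi_1,\tau_1\phi_1)=I(\tau_2\phi_1,\tau_2\phi_2)+I(\phi_2,\phi_1)=(\delta-1)\,a ,
$$
which is a unit. Since $A=\gamma_*$ preserves $\Omega$, the number $I(\phi,\gamma\phi)$ does not depend on $\phi$.

Now take for $\phi$ the Abel--Jacobi map. The braid $\gamma$ gives a path in $\B^\circ$ from $[v]$ to $A[v]$, along which the Abel--Jacobi maps form a homotopy from $\phi$ to $\gamma\phi$. Therefore
\begin{equation}\label{unit}
\tilde\nu(A[v])(e)-\tilde\nu([v])(e)\in\cO^\times .
\end{equation}

\medskip
\noindent(4) {\it We have $c=\pm1$ and $\ell_0\in L^*$.}

For this $A$ we have $Ae=e$ and $\chi(A)=1$. By \eqref{mod}, the left side of \eqref{unit} equals $c\,\ell_A(e)$. So $c\ne0$ and $1/c\in\cO$.

Comparing \eqref{mod} with \eqref{Phi}, we now get $\psi=\chi$ and
$$
c\,\ell_{A}+\ell_0\circ A-\chi(A)\,\ell_0\in L^*\qquad\text{for all }A\in U .
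$$
The translation $T(1,0,\omega)$ fixes $e_2$ and has $\ell_A=y$. Evaluating at $e_2$ gives $c\in\cO$, so $c$ is a unit. The matrices ${\rm diag}(\eps,1,1,1)$ and ${\rm diag}(1,\eps,1,1)$ have $\ell_A=0$. They give $(1-\eps)\,\ell_0(e_j)\in\cO$ for all $j$, so $\ell_0\in L^*$. Thus $\nu=\pm c\,dF(v)$ for every marked curve.

Finally, the conjugate curve with the conjugate marking has period point $[\bar v]$. Conjugation reverses the orientation of $C$, so its invariant is $e\mapsto-\overline{\nu(\bar e)}$. Since $F(\bar v)=\overline{F(v)}$ and $dF$ is not constant, $\bar c=\pm c$. The only such units are $c=\pm1$.
\done

\subsection{Consequences for the Ceresa cycle}

{\bf Corollary.} {\it Base the Ceresa cycle of $C:Y^3=p(t)$ at a ramification point.

{\rm(a)} Its Abel--Jacobi class is torsion if and only if $f_x$, $f_y$, $f_z$ and $f-xf_x-yf_y-zf_z$ lie in $\Q(\eps)$ at the period point.

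{\rm(b)} The map $\nu:\B\to V^*/L^*$ is an immersion exactly on $\B^\circ$, that is, at every smooth curve of the family. In particular, only countably many of these curves have a torsion Abel--Jacobi class.}

\pf
(a) The $s$-invariant part of $H^{3,0}(J)\oplus H^{2,1}(J)$ consists of the forms $\Omega_e$. So the intermediate Jacobian is isogenous to the product of $V^*/L^*$ and a torus on which $1+s+s^2=0$. The cycle is $s$-invariant, so its component in the second factor is torsion. Now apply Theorem 7.

(b) By Theorem 7 the rank of $d\nu$ is the rank of the Hessian matrix of $f$, and Theorem 6(a) applies. The fibres of $dF$ on $\B^\circ$ are then discrete, and the last claim follows from (a).
\done

{\bf Remark.} All the results above concern the open orbit. We have not treated the singular orbits, or the factorised power series of \cite[Sect.~3.3, Remark 2]{FO}.

\begin{thebibliography}{99}

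\bibitem{Al} D. Allcock, New complex- and quaternion-hyperbolic reflection groups, Duke Math. J. {\bf 103} (2000) 303--333.

\bibitem{AF} D. Allcock and E. Freitag, Cubic surfaces and Borcherds products, Comment. Math. Helv. {\bf 77} (2002) 270--296.

\bibitem{Ao} H. Aoki, Estimating Siegel modular forms of genus 2 using Jacobi forms, J. Math. Kyoto Univ. {\bf 40} (2000) 581--588.

\bibitem{Ce} G. Ceresa, $C$ is not algebraically equivalent to $C^-$ in its Jacobian, Ann. of Math. {\bf 117} (1983) 285--291.

\bibitem{CFOZ} F. Cl\'ery, E.V. Ferapontov, A. Odesskii and D. Zagier, Integrable Lagrangians and Picard modular forms, work in progress; reported in lectures by E.V. Ferapontov (Sochi, February 2020; Lille, May 2024).

\bibitem{DM} P. Deligne and G.D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IH\'ES {\bf 63} (1986) 5--89.

\bibitem{FKT} E.V. Ferapontov, K.R. Khusnutdinova and S.P. Tsarev, On a class of three-dimensional integrable Lagrangians, Comm. Math. Phys. {\bf 261} (2006) 225--243.

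\bibitem{FO} E.V. Ferapontov and A.V. Odesskii, Integrable Lagrangians and modular forms, J. Geom. Phys. {\bf 60} (2010) 896--906. Numbering follows arXiv:0707.3433.

\bibitem{H1} R. Hain, Torelli groups and geometry of moduli spaces of curves, in: Current Topics in Complex Algebraic Geometry, MSRI Publ. {\bf 28} (1995) 97--143.

\bibitem{H2} R. Hain, The rank of the normal functions of the Ceresa and Gross--Schoen cycles, Forum Math. Sigma {\bf 13} (2025) e141.

\bibitem{LS} J. Laga and A. Shnidman, Vanishing criteria for Ceresa cycles, arXiv:2406.03891.

\bibitem{Ma} K. Matsumoto, Theta constants associated with the cyclic triple coverings of the complex projective line branching at six points, Publ. RIMS {\bf 37} (2001) 419--440.

\bibitem{MP} S. Morita and R.C. Penner, Torelli groups, extended Johnson homomorphisms, and new cycles on the moduli space of curves, Math. Proc. Cambridge Philos. Soc. {\bf 144} (2008) 651--671.

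\bibitem{Th} W.P. Thurston, Shapes of polyhedra and triangulations of the sphere, Geom. Topol. Monogr. {\bf 1} (1998) 511--549.

\bibitem{V} C. Voisin, Hodge Theory and Complex Algebraic Geometry II, Cambridge University Press, 2003.

\bibitem{XWJ} B. Xie, J. Wang and Y. Jiang, Generators of the Eisenstein--Picard modular groups in three complex dimensions, Glasgow Math. J. {\bf 55} (2013) 645--654.

\end{thebibliography}

\end{document}
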